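\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Ms}{\mathrm{Mon}^{\mathrm{stack}}}
\newcommand{\Mm}{\mathrm{Mon}^{\mathrm{mark}}}
\newcommand{\Mg}{\mathrm{Mon}^{\mathrm{geom}}}

\title{Wild symmetry: Galois groups of lines on symmetric del Pezzo surfaces in every characteristic}
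\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brazelton, Landi and Raman computed the monodromy of the 27 lines and of the 28 bitangents over each locus of complex cubic surfaces or plane quartics with a given automorphism group. We determine the stacky, marked and geometric monodromy groups over every algebraically closed field, wild automorphisms included, for del Pezzo surfaces of degrees three, two and one. A single formula gives the answer outside exactly six cases: the stacky monodromy is the subgroup of the normalizer that fixes the Brauer character of $H^0(-K)$, and the marked monodromy is the whole centralizer. In characteristic three some groups are larger than their complex counterparts. In characteristic two there are symmetric surfaces of degrees three and two with unsolvable geometric monodromy, which happens in no other characteristic.
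\end{abstract}

\maketitle

\section{Introduction}

The Galois group of the lines on a general del Pezzo surface of degree $d\le3$ is the Weyl group $W=W(E_{9-d})$. For $d=3$ and $d=2$ this is the classical problem of the 27 lines and the 28 bitangents, which goes back to Jordan \cite{Ha}. On a family of surfaces with automorphism group $G\le W$ the Galois group drops. Brazelton, Landi and Raman \cite{BLR} computed it, in several senses, for the 11 nontrivial automorphism groups of complex cubic surfaces and the 12 of complex plane quartics. The \emph{stacky} monodromy lies in the normalizer $N=N_W(G)$ and the \emph{marked} monodromy lies in the centralizer $C=C_W(G)$. Their tables show that neither bound is always attained.

In this paper we remove the hypothesis on the characteristic, include degree one, and identify what causes the deviation from these bounds. In characteristics $2$, $3$ and $5$ there are automorphism groups that do not lift to characteristic zero, so the answer cannot be obtained by reduction from the complex one.

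A \emph{stratum} $Z$ is an irreducible component of the locus of marked surfaces with automorphism group exactly $G$. The Brauer character $\beta$ of $G$ on $H^0(X,-K_X)$ is constant on $Z$. Let $N_\beta\le N$ be its stabilizer.

\begin{introtheorem}\label{A}
Let $k$ be an algebraically closed field of characteristic $p\ge0$, and let $Z$ be a stratum of del Pezzo surfaces of degree $d\le3$ over $k$. Then
\[
\Ms(Z)=N_\beta,\qquad \Mm(Z)=C,\qquad \Mg(Z)=N_\beta/G,
\]
except for the following six strata, where $\Ms(Z)$ has index $e$ in $N_\beta$.
\begin{center}\footnotesize
\begin{tabular}{c|c|l|c|c|c|c}
 & $d$ & general member & $G$ & $p$ & $e$ & $[C:\Mm]$\\ \hline
E1&3& the Clebsch cubic & $S_5$ & $\ne2,5$&2&2\\
E2&2& $w^2=x^4+y^4+z^4$ & $C_2\times(C_4^2\rtimes S_3)$ & $\ne2,3$&2&2\\
E3&1& $y^2=x^3+t^6+1$ & $C_6^2\rtimes C_2$ & $\ne2,3,5$&3&3\\
E4&1& $y^2=x^3+x+t^6$ & $C_4\times C_6$ & $\ne2,3$&2&2\\
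E5&1& $y^2+(t^3+1)y=x^3+at^2x+bt^3$ & $C_2\times S_3$ & $\ne3$&2&2\\
E6&1& \eqref{q8}, with discriminant in $k[t^4+t]$ & $Q_8$ & $2$&2&1
\end{tabular}
\end{center}
In cases E1--E4 we have $\Ms(Z)=G$. The groups for E5 and E6 are identified in \S\ref{exc}.
\end{introtheorem}

For the two classical problems this gives the following explicit groups. In degree two we divide all groups by the Geiser involution. For $p\neq2$ they then describe the bitangents of the branch quartic.

\begin{introtheorem}\label{B}
For $d=2,3$ the three monodromy groups of a stratum are those of the complex stratum with the same automorphism group, except in the following cases.
\begin{center}\footnotesize
\begin{tabular}{cc|c|ccc}
$d$&$p$&$G$&$\Mm$&$\Ms$&$\Mg$\\ \hline
3&2&$C_2^4$&$C_2^4$&$W(D_5)$&$S_5$\\
3&2&$C_2^3\rtimes S_4$&$C_2$&$W(F_4)$&$S_3$\\
3&2&$\PSU_4(2)$&1&$G$&1\\
3&3&$H_3(3)\rtimes C_2$&$C_3$&$H_3(3)\rtimes\GL_2(\F_3)$&$S_4$\\
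3&3&$H_3(3)\rtimes C_8$&1&$G$&1\\ \hline
2&2&$C_2^3$&$C_2^6$&$C_2^6\rtimes\GL_3(\F_2)$&$C_2^3\rtimes\GL_3(\F_2)$\\
2&3&$C_3$&$H_3(3)\rtimes\SL_2(\F_3)$&$H_3(3)\rtimes\GL_2(\F_3)$&$\mathrm{AGL}_2(\F_3)$\\
2&3&$H_3(3)\rtimes C_2$&$C_3$&$H_3(3)\rtimes\GL_2(\F_3)$&$S_4$\\
2&3&$\PSU_3(3)$&1&$G$&1
\end{tabular}
\end{center}
\end{introtheorem}

\begin{corollary}\label{solv}
Let $d=2$ or $3$, and suppose $G$ is nontrivial, modulo the Geiser involution if $d=2$. Then the marked monodromy is solvable. The geometric monodromy is unsolvable if and only if $p=2$ and $\Aut(X)\cong C_2^4$.
\end{corollary}

\subsection*{Related work}
The complex case with $d=2,3$ is due to \cite{BLR}, following \cite{BR,La,PT}. Generic del Pezzo surfaces are treated in \cite{Fa}. For $d=2,3$ we use the classification of automorphism groups by Dolgachev--Duncan \cite{DD} and Dolgachev--Martin \cite{DM1,DM2}. For $d=1$ we use no such classification.

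Our main tool is the period map of an anticanonical pair, as developed by Looijenga \cite{Lo1,Lo2} and applied to automorphisms by McMullen \cite{Mc}. For additive curves it leads to regular eigenvectors in the sense of Springer \cite{Sp}. Lemma \ref{fixed} is a variant of a theorem of Bogomolov and Prokhorov \cite{BP}. The surface E3 and the family $y^2=x^3+a_6(t)$ are familiar from the theory of Mordell--Weil lattices \cite{Sh,El}.

\subsection{Overview}
Section \ref{s2} turns monodromy into a count of irreducible components, and Section \ref{s3} sets up the period map. Sections \ref{s4}, \ref{s5} and \ref{s6} prove Theorem \ref{A} in degrees three, two and one. Section \ref{s7} proves Theorem \ref{B} and the corollary.

\subsection{Notation and conventions}
A \emph{line} is a $(-1)$-curve. We write $I$ for the Picard lattice, with standard basis $e_0,\dots,e_{9-d}$ and canonical class $\kappa$, and $\Lambda=\kappa^\perp\cong E_{9-d}$. The Geiser and Bertini involutions are written $-1$. The \emph{trace} of an automorphism is taken on $\Lambda$, and its \emph{eigenvalues} on $H^0(-K)$, unless we say otherwise.

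\emph{Tame} means of order invertible in $k$. For a tame automorphism, the Lefschetz formula says that the fixed locus has Euler number equal to the trace plus three. We use Carter's names for conjugacy classes \cite{Ca}. Invariants and coinvariants are $\Lambda^H$ and $\Lambda_H$. The Heisenberg group of order 27 is $H_3(3)$, and $\omega$ is a primitive cube root of unity.

\section{Three flavors of monodromy}\label{s2}

Let $M$ be the fine moduli space of marked del Pezzo surfaces of degree $d$, or equivalently of ordered $(9-d)$-tuples of points of $\mathbb P^2$ in general position. It comes from a smooth scheme over $\Z$ with an action of $W$. The stabilizer of a point is the automorphism group of the surface, and $[M/W]$ is the moduli stack. Let $M^H$ be the reduced fixed locus of $H\le W$, and let $M^{=G}\subseteq M^G$ be the open set where the stabilizer is exactly $G$.

\begin{definition}
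For an irreducible component $Z$ of $M^{=G}$, put
\[
\Ms(Z)=\mathrm{Stab}_W(Z),\qquad \Mm(Z)=\Ms(Z)\cap C,\qquad \Mg(Z)=\Ms(Z)/G.
\]
\end{definition}

These are the generic monodromy groups over the images of $Z$ in $[M^{=G}/N]$, in $[M^{=G}/C]$, and in the coarse space. Over $\mathbb C$ they are the groups of \cite[\S3]{BLR}. We do not use the parameter-level monodromy of \cite{BLR}. It equals the marked monodromy throughout their tables, and it depends on a projective representation of $G$, which can have moduli in the wild case.

For $n\in N$, the stratum $nZ$ consists of the same surfaces as $Z$, with the action of $G$ twisted by $n$. Hence $\Ms(Z)\le N_\beta$. We call the strata $nZ$ with $n\in N_\beta$ the \emph{translates} of $Z$. Their number is $e=[N_\beta:\Ms(Z)]$. Since $C\le N_\beta$, all three formulas of Theorem \ref{A} hold when $e=1$.

Say that $H\le G$ \emph{controls} $Z$ if $Z$ is dense in an irreducible component of $M^H$. The group $G$ itself always does.

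\begin{lemma}\label{count}
Suppose that $H$ controls $Z$, and that the general point of each translate lies in one of $r$ irreducible constructible sets $P_1,\dots,P_r\subseteq M^H$. If $N_\beta$ normalizes $H$, or if the $P_i$ all have the same dimension, then $e\le r$.
\end{lemma}
\begin{proof}
In the first case $H$ controls every translate. In the second, some $P_i$ has closure $\overline Z$, so all have dimension $\dim Z$. Either way, each translate is dense in the closure of some $P_i$.
\end{proof}

\begin{lemma}\label{conj}
Let $j$ be prime to the order of $g\in W$. If $g$ acts on a marked surface as the automorphism $f$, then it acts as $f^j$ for another marking of that surface.
\end{lemma}
\begin{proof}
In a Weyl group, $g$ is conjugate to $g^j$.
\end{proof}

A point of $M$ is fixed by $g\in S_{9-d}\le W$ exactly when $g$ is induced by a projectivity permuting the points $p_i\in\mathbb P^2$.

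\begin{lemma}\label{perm}
\begin{enumerate}
\item For $d=3$, the locus $M^g$ is irreducible or empty for $g=(12)(34)$, $(1234)(56)$ and $(123)(456)$. It has at most two points for $(123)$, and for $(12345)$ if $p\ne5$.
\item For $d=2$, it is empty for $(12)$, $(123)$, $(12)(34)$ and $(12)(34)(56)$. It is irreducible for $(123)(456)$. It has at most two points for a $7$-cycle if $p\ne7$.
\item For $d=1$, it is empty for $(123)(456)$ if $p=3$, and for $(12345)$ if $p=5$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nontrivial projectivity fixes at most three of the $p_i$. A unipotent one fixes at most two, since its fixed points are collinear. This gives (3) and the first two cases of (2).

Take $p_1,\dots,p_4$ as the standard frame. The involution inducing $(12)(34)$ has its center on the line $p_1p_2$, so any fixed $p_i$ lies on its axis. This settles $(12)(34)$ in both degrees. Applied to the square of $(1234)(56)$, it settles that case too. The quadratic forms invariant under an involution form a space of dimension four, so three orbits lie on a conic. This excludes $(12)(34)(56)$.

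If $g$ has order three and contains the cycle $(123)$, normalize it to the cyclic permutation of coordinates, with $p_1,p_2,p_3$ the coordinate points. Its fixed points are the $(1:\zeta:\zeta^2)$ with $\zeta^3=1$. The diagonal projectivities commuting with $g$ permute them transitively. The claims for $(123)$ and $(123)(456)$ follow.

For $(12345)$, the projectivity preserves the conic through the five points and acts on it by one of the two classes of order five in $\PGL_2$. The point $p_6$ is its unique fixed point off the conic. For a $7$-cycle, the projectivity is diagonal with three distinct exponents in $\Z/7$. They are not in arithmetic progression, or the orbit would lie on a conic. Up to translation this leaves $\{0,1,3\}$ and $\{0,1,5\}$. For both cycles the orbit is unique up to the centralizer of the projectivity.
\end{proof}

\section{Moduli spaces of anticanonical pairs}\label{s3}

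Let $D\subset X$ be an anticanonical curve that is either irreducible or a union of $d$ lines. Let $\delta_1,\dots,\delta_r$ be the classes of its components, and $\Lambda_D\subseteq\Lambda$ their orthogonal complement. Thus $\Lambda_D$ is $\Lambda$, $E_6$ or $D_4$ for $r=1,2,3$.

The group $J=\Pic^0(D)$ is an elliptic curve, $\mathbb G_m$ or $\mathbb G_a$. It is $\mathbb G_a$ for a cuspidal curve, two tangent lines, or three concurrent lines. The \emph{period} of $(X,D)$ is the restriction map $\chi\colon\Lambda_D\to J$. A homomorphism is \emph{regular} if it kills no root. By the pigeonhole principle, the image of a regular homomorphism on $A_n$ has more than $n$ elements.

The next lemma is standard \cite{Lo1,Lo2,Mc}. We include a proof valid in all characteristics.

\begin{lemma}\label{period}
The period is regular. Every regular $\chi\colon\Lambda_D\to J$ is the period of a unique marked pair, which depends algebraically on $(D,\chi)$.

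If $H\le\Aut(X)$ preserves $D$, then $\chi$ is equivariant for the induced action $\alpha\colon H\to\Aut(J)$. The derivative of $\alpha$ is the character $\lambda$ of $H$ on the equation of $D$ in $H^0(-K)$. Conversely, if $D$ is not a triangle, and $w\in W$ permutes the $\delta_i$ and satisfies $\chi w=a\chi$ for some $a\in\Aut(J)$, then $w\in\Aut(X)$.
\end{lemma}
\begin{proof}
For a root $\rho$, Riemann--Roch gives $H^1(X,\rho+K)=0$. If $\rho|_D$ were trivial, then $\rho$ would be effective. This is impossible because $-K$ is ample.

Choose the basis of $I$ so that $e_0\cdot\delta_i>0$ for all $i$. The multidegree map $I\to\Z^r$ is onto. So $\chi$ extends to a map $I\to\Pic(D)$ with the correct multidegrees, uniquely up to translations of the components of $D$. The image of $e_0$ embeds $D$ as a plane cubic. The images of the other $e_i$ are smooth points of $D$, distinct by regularity. Blow them up. Then $-K=D$ has positive degree on each component of $D$. Any other curve on which it has degree zero would be a root killed by $\chi$. Hence $-K$ is ample. Every marked pair arises in this way.

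The statement about $\lambda$ follows from $\mathrm{Lie}(J)=H^1(\mathcal O_D)\cong H^2(X,\mathcal O(-D))$. Finally, if $D$ is not a triangle, any permutation of its components and any $a$ are induced together by an automorphism of $D$. The converse then follows from uniqueness.
\end{proof}

When $J=\mathbb G_a$, let $P_\lambda\subseteq M^H$ be the image of the regular part of the vector space $\Hom_H(\Lambda_D,k_\lambda)$. It is irreducible or empty, whether or not $H$ is tame.

\begin{lemma}\label{char}
Let $H$ preserve each component of $D$.
\begin{enumerate}
\item If $d=1$ and $D$ is cuspidal, then $\beta|_H=\lambda+\lambda^{-5}$.
\item If $d=2$ and $D$ consists of two tangent lines, then $\beta|_H=\lambda+\lambda^{-2}+\lambda^{-3}$. This determines $\lambda$, except that $\lambda$ and $\lambda^{-3}$ give the same character when $\lambda$ has order $8$.
\end{enumerate}
\end{lemma}
\begin{proof}
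It suffices to consider a tame element. Take eigencoordinates $u,v$ at the singular point of $D$. In (1), the equation of $D$ has initial form $v^2-u^3$. So $u,v$ have eigenvalues $\mu^{-2},\mu^{-3}$ for some $\mu$. The fiber of $-K$ has eigenvalue $\mu^5$, and the section defining $D$ has eigenvalue $\mu^{-1}$.

In (2) the initial form is $v(v-u^2)$, and $u,v$ have eigenvalues $\mu^{-1},\mu^{-2}$. Filter $H^0(-K)$ by the order of vanishing at the singular point of the restriction to one line. The graded pieces have eigenvalues $\mu^3,\mu^2,\mu^{-1}$. For the last claim, another solution would be $\lambda^{-2}$ or $\lambda^{-3}$. Substituting the first forces $\lambda^3=1$, and substituting the second forces $\lambda^8=1$.
\end{proof}

\section{Galois groups of lines on cubic surfaces}\label{s4}

By \cite[Theorem 1.1]{DD} and the discussion preceding it, the cubic surfaces with a given nontrivial automorphism group are dense in the irreducible locus of surfaces admitting an automorphism $g$ from one of the following classes. In particular $\langle g\rangle$ controls $Z$.
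\begin{center}\footnotesize
\begin{tabular}{c|ccccccccccc}
class&2A&2B&3A&3C&3D&4A&4B&5A&6E&8A&12A\\ \hline
Carter&$4A_1$&$2A_1$&$3A_2$&$A_2$&$2A_2$&$D_4(a_1)$&$A_3{+}A_1$&$A_4$&$A_5{+}A_1$&$D_5$&$E_6$\\
dimension&3&2&1&0&2&1&1&0&1&0&0
\end{tabular}
\end{center}
In every degree the open stratum has $e=1$, because $M$ is irreducible.

\subsection{Classes 2B, 3D and 4B}
Here $M^g$ is irreducible by Lemma \ref{perm}, so $e=1$.

\subsection{Classes 2A, 3A, 4A, 8A, 12A and 6E}
An \emph{Eckardt involution} $\sigma$, of class 2A, fixes three lines with $\delta_1+\delta_2+\delta_3=-\kappa$. It acts as $-1$ on their complement $R\cong D_4$. The three lines are concurrent at every point of $M^\sigma$. Indeed, on a triangle we would have $\alpha(\sigma)=1$, so $\chi(R)\subseteq\{\pm1\}$, although $R\supset A_2$.

An element $g$ of class 3A has $\Lambda^g=0$. So the orbit of any line is also a trio with sum $-\kappa$. It is again concurrent, since otherwise $\chi(R)\subseteq\mu_3$, although $R\supset A_3$. The classes 4A, 8A, 12A and 6E have an Eckardt involution as a power. In all six cases, therefore, $M^g$ is the union of the $P_\lambda$, where $\lambda$ runs over the eigenvalues of $g$ on $\Hom(R,k)$.

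Suppose $g$ has order $n$ and is not of class 6E. Then the cyclotomic polynomial $\Phi_n$ kills $g$ on $R$. For 12A this uses that $g^4$ has class 3A. So $M^g$ has at most as many components as $\Phi_n$ has roots in $k$. By Lemma \ref{conj}, $\beta$ separates these components if the eigenvalues of $g$ have that many Galois conjugates.

The normal forms $w^3+f(x,y,z)$ and $x^3+xy^2+yz^2+zw^2$ give the eigenvalues
\[
(\omega,\omega,\omega,1),\qquad(i,i,-i,-1),\qquad(\zeta_8^{-1},\zeta_8,\zeta_8^2,\zeta_8^3)
\]
for tame elements of classes 3A, 4A and 8A. These have $2$, $2$ and $4$ conjugates, as required. For wild elements of these classes, and for 2A, there is only one root. The class 12A follows by considering $g^4$ and $g^3$. Hence $e=1$.

For 6E, the element $g^2$ has class $2A_2$, which does not meet $W(D_4)$. So it rotates the trio and has characteristic polynomial $(x-1)^2\Phi_3$ on $R$. Only one $P_\lambda$ can have positive dimension, and $\dim Z=1$. Again $e=1$.

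\subsection{The Fermat and Clebsch cubics}
For 3C and 5A, the locus $M^g$ has at most two points. The Fermat cubic has good reduction at $p\ne3$. Complex conjugation permutes its lines by an element of $N$ that inverts $\mathrm{diag}(1,1,1,\omega)$, and so changes $\beta$. Thus the two points have different characters, and $e=1$.

The Clebsch cubic has good reduction, with the same group $S_5$, at $p\ne2,5$. Its automorphisms are defined over $\Q$ and its lines over $\Q(\sqrt5)$. Galois conjugation therefore gives a nontrivial element of $C$. It is not in $G$, since $S_5$ has trivial center. So $e=2$, which is E1.

\section{Galois groups of bitangents}\label{s5}

Let $d=2$ and $\bar G=G/\{\pm1\}$. We use the following facts from \cite{DM1,DM2} and \cite[\S6.5]{Do}. The nontrivial complex groups $\bar G$ are
\[
C_2,\ C_3,\ C_2^2,\ S_3,\ C_6,\ D_8,\ C_9,\ P,\ S_4,\ C_4.A_4,\ C_4^2\rtimes S_3,\ \mathrm{PSL}_2(7),
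\]
where $P$ has order 16. No others occur for $p\ge5$. For $p=3$ the wild groups are $C_3$, $S_3$, $S_4$, $H_3(3)\rtimes C_2$ and $\PSU_3(3)$, and the tame ones are on the complex list. For $p=2$ the groups are $C_2$, $C_3$, $S_3$, $C_6$, $C_9$ and $C_2^3$. The elements of order three in $S_3$ have class $2A_2$. The central ones in $C_3$, $C_6$, $C_9$ and $H_3(3)\rtimes C_2$ have class $3A_2$.

Up to sign, an involution other than $-1$ in $W(E_7)$ is conjugate to $(12)$, $(12)(34)$, $(12)(34)(56)$, or an Eckardt involution $\sigma\in W(E_6)$. By Lemma \ref{perm}, only the last class occurs in $G$. It has trace $-1$. Let $R\cong D_4$ be its $(-1)$-eigenlattice. Then
\begin{equation}\label{T2}
R/(1-\sigma)\Lambda=R/2R^*\cong(\Z/2)^2,\quad\text{and each nonzero class contains a root.}
\end{equation}

\subsection{The groups $S_3$ and $\mathrm{PSL}_2(7)$}
The parametrization of $M^{(123)(456)}$ in Lemma \ref{perm} is irreducible and defined over $\Z$. So the complex group $S_3$ fixes this locus in every characteristic. The $S_3$ stratum is therefore dense in it, and $e=1$.

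An automorphism of order seven of the Klein quartic has eigenvalues $(\zeta_7,\zeta_7^2,\zeta_7^4)$, and this set is not closed under inversion. Lemmas \ref{conj} and \ref{perm} give $e=1$.

\subsection{The groups $C_3$, $C_6$, $C_9$ and $H_3(3)\rtimes C_2$}
Let $g$ be central of order three. Since $\Lambda^g$ has rank one, $g$ fixes exactly two lines $\delta_1,\delta_2$, and their sum is $-\kappa$. They are tangent, since otherwise $\chi$ would be a regular map $E_6\to\mu_3$. Let $H\le G$ be the stabilizer of $\delta_1$, so that $G=\pm H$. No character of $H$ has order 8. By Lemma \ref{char}, all translates lie in one $P_\lambda$, so $e=1$.

\subsection{The groups $P$, $C_4.A_4$, $C_4^2\rtimes S_3$ and $\PSU_3(3)$}
Here $p\ne2$ and $X$ is $w^2=z^4+f(x,y)$. In the four cases $f$ is general, $x(x^3+y^3)$, $xy(x^2-y^2)$, and $xy(x^2-y^2)$ with $p=3$. There is an element $g\in G$, of order $4$, $12$, $8$ and $12$ respectively, that fixes both lines over a hyperflex tangent and has a power inducing $z\mapsto iz$.

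The group $\langle g\rangle$ controls $Z$. Indeed, a quartic with a homology of order four has the above form, so its group contains $P$. An extra symmetry of $f$ fixing a root leaves no moduli.

On each translate, the same power of $g$ is still a homology of order four. Its invariant bitangents pass through its center, so they are hyperflex tangents. Lemma \ref{char} gives $e=1$ when $g$ has order 4 or 12. When $g$ has order 8, the two possible sets $P_\lambda$ are points, so $e\le2$.

This last case is the Fermat quartic, with $p\ne2,3$. The automorphisms of $w^2=x^4+y^4+z^4$ are defined over $\Q(i)$, but the bitangent $x=\zeta_8y$ is not. Galois conjugation gives an element of $C$ outside the center $\{\pm1\}$ of $G$. So $e=2$, which is E2.

\subsection{The group $C_2$}
Let $D$ be a pair of lines fixed by $\sigma\in W(E_6)$. On the cubic surface, a line $\ell$ outside the Eckardt trio that meets $\delta_i$ satisfies $\ell+\sigma\ell=-\kappa-\delta_i$. So $(1+\sigma)E_6$ contains the differences $\delta_i-\delta_j$, which span $E_6^\sigma$. Hence $E_6/(1+\sigma)E_6\cong\Z^4$.

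Regularity on $R$ forces $\alpha(\sigma)=-1$. Thus $M^G$ is the union of the images of the regular parts of $\Hom(\Z^4,\mathbb G_m)$ and $\Hom(\Z^4,k)$. These images are irreducible, of dimensions four and three. So every component of $M^G$ is $N$-stable.

\subsection{The groups $C_2^2$ and $D_8$}
Here $p\ne2$. Let $\sigma\in G$ be a central Eckardt involution. It acts as $z\mapsto-z$ on $w^2=f(x,y,z)$, and fixes pointwise the smooth anticanonical curve $D=\{z=0\}$. The character $\lambda$ of $D$ is the only constituent of $\beta$ that is trivial on $\sigma$. Since $G$ is generated by involutions, $\alpha=\lambda$ takes values $\pm1$. Put $H=\ker\lambda$, so that $G=\pm H$. On every translate, $\chi$ factors through $\Lambda_H$.

We claim that the torsion subgroup $T$ of $\Lambda_H$ is $(\Z/2)^2$ or $\Z/2\times\Z/4$, and that $\chi$ is injective on it. Elliptic curves with an embedding of either group form an irreducible family \cite{KM}, and $\chi$ may be chosen freely on a complement of $T$. So the claim gives $e=1$.

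The lattice $\Lambda^\sigma$ is spanned by orthogonal roots $\rho_1,\rho_2,\rho_3$, and
\[
\Lambda/R=\{\textstyle\sum c_i\rho_i/2:\ c_i\in\Z,\ \sum c_i\text{ even}\}.
\]
The group $H$ is generated by $\sigma$ and one or two further involutions $a,b$. These act on $D$ as translations by distinct points $\tau_a,\tau_b$ of order two. Neither $a$ nor $\sigma a$ is an Eckardt involution, because its fixed curve would meet $D$. So both have trace $1$, and $a$ acts on $\Lambda^\sigma$ as a reflection. The same holds for $b$, and the two reflections commute.

The group $(1-a)(\Lambda/R)$ is spanned by some $\rho_i$ or some $(\rho_i\pm\rho_j)/2$. It follows that $(\Lambda/R)_H$ is torsion-free, unless $a,b$ are the reflections in two of the roots, say $\rho_1,\rho_2$. In the torsion-free case the claim is \eqref{T2}.

In the other case $T$ has order eight. It is generated by the image of $R$ and a lift $x$ of $(\rho_1+\rho_2)/2$. The class $L=(-\kappa+\rho_1+\rho_2+\rho_3)/2$ is a line, and $(1-a)L=\rho_1$. Hence $\chi(\rho_1)=\tau_a$, and likewise $\chi(\rho_2)=\tau_b$. Therefore $2\chi(x)=\chi(x+\sigma x)=\tau_a+\tau_b\ne0$. So $\chi(T)$ contains $J[2]$ and a point of order four, which proves the claim.

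\subsection{The group $S_4$}
Here $p\ne2$. Identify $\bar G$ with $G\cap\mathrm{SO}(\Lambda)$. Its involutions have trace $-1$, so $\Lambda\otimes\Q$ is the sum of a character and two absolutely irreducible representations of dimension three. These two are not isomorphic. Otherwise the traces of a transposition and of a 4-cycle would differ by four, whereas the Lefschetz formula gives trace $\pm1$ for a 4-cycle. Hence $|C/\{\pm1\}|\le4$.

The stratum is swept out by the quartics $x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2)$. The line $x=vy$ is a bitangent when $a(v^2+1)^2+2(v^4+1)=0$. This quartic in $v$ is irreducible and separable over $k(a)$. So $\Mm(Z)=C$. All automorphisms of $S_4$ are inner, so $N=GC$ and $e=1$.

\subsection{The group $C_2^3$ in characteristic two}
The 2-group $G$ fixes a nonzero anticanonical section. Let $D$ be its divisor. If $D$ were reducible, then $\bar G$ would embed in $W(E_6)$ with seven Eckardt involutions. Each has trace $-2$ on $E_6$, so the traces would have negative sum, which is impossible.

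If $D$ were smooth or nodal, then $\alpha(G)=\{\pm1\}$, and $\ker\alpha\cap\mathrm{SO}(\Lambda)$ would contain an Eckardt involution. By \eqref{T2}, $J(k)$ would contain $(\Z/2)^2$, which is impossible for $p=2$. So $D$ is cuspidal, and $M^G=P_1$ is irreducible.

\section{Galois groups of lines in degree one}\label{s6}

\subsection{Linear families}
Now $X\subset\mathbb P(1,1,2,3)$ has an equation
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
\]
where $a_i$ is a form of degree $i$ in a basis $s,t$ of $H^0(-K)$. We take $a_1=a_3=0$ if $p\ne2$, and also $a_2=0$ if $p\ne2,3$. In this section a \emph{curve} means a member of the anticanonical pencil. Every curve is irreducible and passes through the base point, so $\ker\alpha$ fixes $D$ pointwise. The pencil defines a rational elliptic surface with Mordell--Weil group $\Lambda$, and $\chi$ is specialization to $D$. Let $K\le G$ be the kernel of the action on the pencil.

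For a tame group we can choose $x$ and $y$ to be semi-invariant. By adjunction their characters are $\det^2$ and $\det^3$, where $\det$ is taken on $\langle s,t\rangle$. So the group acts faithfully on $\langle s,t\rangle$, and $a_i$ has character $\det^i$. The surfaces carrying an action with given character thus form an open subset of a vector space, which we call the \emph{linear family}. The Lefschetz formula, applied to its general member, gives these traces:
\begin{equation}\label{tr}
\begin{array}{c|cccccc}
\text{eigenvalues}&(1,-1)&(1,\omega)&(1,i)&(1,-\omega)&(\omega,\omega)&(\omega,\omega^2)\\ \hline
\text{trace}&0&-1&-2&-3&-4&2
\end{array}
\end{equation}
Elements of order three with traces $-4,-1,2$ have fixed lattices $0$, $A_2$, $2A_2$.

\begin{lemma}\label{wild}
\begin{enumerate}
\item An element $g\in K$ of order three satisfies $1+g+g^2=0$ on $\Lambda$. If $p\ne2$, then $K$ is cyclic of order 2 or 6. The same holds for $p=2$, unless $X$ has just one singular curve and it is cuspidal.
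\item If $p\ge5$ divides $|G|$, then $p=5$ and $e=1$.
\item Let $p=3$. If $H\le G$ preserves a curve and has an element with eigenvalues $(i,-i)$, then its image in $\PGL_2$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $K$ consists of automorphisms of the generic elliptic curve, so we need only consider elements of order four. For $p\ne2$ such an element is the scalar $\pm i$. It forces $a_6=0$, and then $X$ is singular. For $p=2$ it forces $a_1=0$, and we may take $a_2=0$. It then sends $x$ to $x+r^2$, with $r\ne0$ and $r^4+a_3r=0$. So $a_3=r^3$, and the discriminant is $r^{12}$.

(2) An element $g$ of order $p$ acts as $t\mapsto t+1$, where $s=1$. So $a_4$ and $a_6$ are polynomials in $t^p-t$. Hence $p=5$ and $X$ is $y^2=x^3+ax+t^5-t$. The invariant curve is cuspidal. By Lemma \ref{perm}, $g$ has class $2A_4$, so $\Lambda_g\cong\F_5^2$ and $M^g$ is an irreducible curve. All members with $a\ne0$ have exactly 20 automorphisms, so they form one stratum, with $e=1$. For $a=0$, adjoin to $g$ the scalar of order three. It does not act trivially on $M^g$, so each $P_\lambda$ is at most a point. Since $\beta$ determines $\lambda$, again $e=1$.

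(3) Choose eigencoordinates for an element of order four, with $s=0$ the invariant curve. Then $a_2=bt$, the polynomial $a_4(t)$ is even, and $a_6(t)$ is odd. Suppose a 3-element acts by $t\mapsto t+c$, $x\mapsto x+r(t)$, with $c\ne0$. Invariance of $a_2$ gives $b=0$. Invariance of $a_4$ then makes $a_4$ constant. Smoothness at $s=0$ gives $\deg a_6=5$. So $a_6(t)-a_6(t+c)$ has degree four, and cannot equal $r^3+a_4r$.
\end{proof}

From now on we assume that $G$ is tame if $p\ge5$.

We use the following case of Ogg--Shafarevich theory \cite[\S\S5.4, 5.6]{CD}. If $\mathcal E/F$ is the generic fiber of a rational elliptic surface with a section, then $H^1(F,\mathcal E)\to\bigoplus_vH^1(F_v,\mathcal E)$ is bijective on torsion of order invertible in $k$.

\begin{lemma}\label{fixed}
Let $H_0\le G$ fix a smooth or nodal curve $D$ pointwise. Then $H_0$ is tame and cyclic, of order $m$ say, and acts faithfully on the pencil. If $D$ is smooth, then $\chi$ maps the torsion subgroup $T$ of $\Lambda_{H_0}$ isomorphically onto $J[m]$.
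\end{lemma}
\begin{proof}
Automorphisms of the generic fiber $\mathcal E$ act faithfully on a semistable fiber. So $H_0$ acts faithfully on $k(t)$, and $\mathcal E$ descends to a curve $\mathcal E'$ over $k(t)^{H_0}$. At the place of $D$, inertia fixes the prime-to-$p$ torsion points lifted from $D$. So $\mathcal E'$ is semistable there. If $H_0$ had order $p$, the base change would be \'etale elsewhere. The minimal discriminant of $\mathcal E$ would then have degree divisible by $12p$, whereas its degree is 12. Applying this to subgroups, $H_0$ is tame. It fixes a point of the pencil, so it is cyclic.

Now $T=H^1(H_0,\Lambda)$ is the group of $\mathcal E'$-torsors split by $k(t)$. Both elliptic surfaces are rational, so $T$ is the sum of the corresponding local groups. Only the two branch points contribute. Let $D'$ be the second invariant curve. Kernels of reduction are uniquely $m$-divisible, so
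\[
T\cong H^1(H_0,J)\oplus H^1(H_0,\Pic^0D').
\]
The first summand is $J[m]$. The second vanishes, because for a generator $h$ the endomorphism $1-h$ of $\Pic^0D'$ has nonzero derivative and is therefore surjective.
\end{proof}

\subsection{Groups that preserve a curve}

\begin{proposition}\label{tri}
Let $H\le G$ contain $-1$, control $Z$, be normalized by $N_\beta$, and preserve a curve on the general $X\in Z$. Then $e=1$, with the following exceptions.
\begin{enumerate}
\item[(a)] $H$ is the diagonal group $\mu_6\times\mu_6$, and $e\le3$.
\item[(b)] $H$ is the diagonal group $\mu_4\times\mu_6$, and $e\le2$.
\item[(c)] $H=\pm\langle g\rangle$, where $g$ has order three and eigenvalues $(\omega,\omega^2)$, and $e\le2$.
\item[(d)] $p=2$, the group $H\cong Q_8$ preserves no cuspidal curve, and $e\le2$.
\end{enumerate}
\end{proposition}
\begin{proof}
For an invariant curve $D$ with character $\lambda$, write $\beta|_H=\lambda+\lambda'$. Each $n\in N_\beta$ fixes $\lambda$ or exchanges it with $\lambda'$.

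\emph{Step 1: some invariant curve $D$ is cuspidal.} Then $\overline Z=\overline{P_\lambda}$, so $nZ=Z$ if $n$ fixes $\lambda$. Suppose $n$ exchanges $\lambda\ne\lambda'$. By Lemma \ref{char}, $\lambda^{24}=1\ne\lambda^6$. So $p\ne2$, and some $j\in H$ of order four has eigenvalues $(i,-i)$. By Lemma \ref{wild}, $H$ preserves a second curve $D'$. If $D'$ is cuspidal, then $\overline Z=\overline{P_{\lambda'}}=n\overline Z$.

Otherwise $D'$ is smooth and $\lambda'(H)=\mu_4$. The group $\ker\lambda=\ker\lambda'$ is a $p$-subgroup of $K$, and $H$ acts faithfully on $D'$. So either $H=\langle j\rangle$, or $p=3$ and $H=\langle g\rangle\rtimes\langle j\rangle$ is dicyclic of order 12. The group $\Hom_H(\Lambda,\Pic^0D')$ has dimension four in the first case and two in the second. Its regular part maps to $M^H$ with finite fibers over the locus with character $\beta$. But $\dim P_\lambda\le3$ in the first case. In the second $\dim P_\lambda\le1$, since $\Lambda_g\cong\F_3^4$ and $j^2=-1$. This contradicts the assumption that $H$ controls $Z$.

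\emph{Step 2: reductions when no invariant curve is cuspidal.} We may assume $H\ne\{\pm1\}$. If an invariant curve were nodal, then $H=\pm H_0$ with $H_0$ fixing it pointwise. But this curve is smooth on the general member of the linear family of $H_0$, because the monomials $t^i$ in the $a_i$ are unconstrained. So all invariant curves are smooth, and there are at most two. Choose $D$ so that its pointwise stabilizer $H_0=\langle h\rangle$ has maximal order $m$. Put $A=H/H_0\le\Aut(J)$. If $m>1$, then $H$ preserves the second $H_0$-invariant curve $D'$.

We note that

$(*)$ if $p=2$ and $H\cong\SL_2(\F_3)$, then no element of $H$ has eigenvalues $(\omega,\omega^2)$.

\noindent Otherwise $a_1=0$, and the singular curves are the zeros of $a_3$. By Lemma \ref{wild}, $H$ acts on the pencil through $A_4$. All its orbits other than $\{D\}$ have at least four points, a contradiction.

Every translate has a smooth invariant curve with character $\lambda$. This is clear if there are two invariant curves. If there is only one, then $m=1$ and the image of $H$ in $\PGL_2$ is wild. An exchange of $\lambda\ne\lambda'$ would then give eigenvalues $(i,-i)$ if $p=3$, or eigenvalues $(\omega,\omega^2)$ with $H\cong\SL_2(\F_3)$ if $p=2$. Both have been excluded.

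The character $\lambda$ determines $H_0$, as the set of tame elements of $\ker\lambda$. The group $A$ is $C_2$, $C_4$, $C_6$, $C_3\rtimes C_4$ (for $p=3$), or $Q_8$ or $\SL_2(\F_3)$ (for $p=2$). Apart from $C_2$ and $Q_8$, the derivative $\lambda$ determines $(J,\alpha)$ up to isomorphism. For $Q_8$ there are two choices, because $\Aut(J)$ induces the subgroup $A_4$ of $\Aut(Q_8)=S_4$. For $A\neq C_2$ it therefore remains to count the components of $B=\Hom_H(\Lambda,J)$ that contain regular points with character $\beta$, up to automorphisms of $(J,\alpha)$.

\emph{Step 3: $m=1$.} The group $\pi_0(B)$ is killed by $|H|$. It has no $p$-torsion, since $J$ is supersingular whenever $p$ divides $|H|$. Taking norms shows that its $\ell$-part injects into the corresponding group for a Sylow $\ell$-subgroup.

For $\ell=2\ne p$ the Sylow subgroup is $\{\pm1\}$ or $\langle j\rangle$ with $j^2=-1$. Since $\Lambda$ is free over $\Z$ or $\Z[j]$, this part vanishes. For $\ell=3\ne p$ let $g$ be a generator. Since $\Lambda/\Lambda^g$ is free over $\Z[\omega]$, the component of $\chi$ is determined by the restriction $\Lambda^g\to J^g\cong\Z/3$. The lattice $A_2$ has exactly two regular maps to $\Z/3$, and they are opposite. So there is one component up to sign, unless $\Lambda^g=2A_2$, when there are two. By \eqref{tr} and $(*)$, that is case (c). The two choices of $\alpha$ for $Q_8$ give (d).

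\emph{Step 4: $m>1$ and $A=\{\pm1\}$.} By Lemma \ref{fixed}, $\chi$ consists of a level structure $T\cong J[m]$ and a map from a free complement of $T$ to $J$. For each of the $\varphi(m)$ values of the Weil pairing, these data form an irreducible family \cite{KM}. The eigenvalue $\lambda'(h)$ is constant on each family. By Lemma \ref{conj} it takes all $\varphi(m)$ primitive values. So $\lambda'(h)$ and the Weil pairing determine each other, and $e=1$.

\emph{Step 5: $m>1$ and $|A|\ge4$.} Let $A'$ be the image of $H$ on $D'$. Then $|A'|\ge|A|$, the group $H$ embeds in $A\times A'$, and $m\in\{2,3,4,6\}$. The $p$-elements of $H$ lie in $K$. The groups $\lambda(H)$ and $\lambda'(H)$ are not both $\mu_4$. Otherwise $H$ would contain $(1,-1)$ and some $(i,\pm i)$, hence the scalar $i$. With Lemma \ref{wild}(1), three possibilities remain.
\begin{enumerate}
\item[(i)] $A=C_6$, and $H\cap K$ has an element of order three.
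\item[(ii)] $A=C_4$, $A'=C_6$, $H=\mu_4\times\mu_6$ and $m=6$.
\item[(iii)] $A=A'=C_6$, $m=2$, and $H=\mu_2^2\times\langle g\rangle$ with $g=(\omega,\omega^2)$.
\end{enumerate}
In (ii) we used that the only proper subdirect product of $\mu_4$ and $\mu_6$ omits $-1$.

Let $\mathcal O$ be the ring $\Z[i]$ or $\Z[\omega]$ generated by $A$. Then $J[m]$ is free of rank one over $\mathcal O/m$. Two equivariant isomorphisms $\iota\colon T\to J[m]$ with the same Weil pairing differ by a unit of norm one. By Step 4, $\beta$ fixes the pairing. Modulo $\mathcal O^\times$, the number of such units is $1,1,1,3$ for $\Z[\omega]$ and $m=2,3,4,6$. It is $2$ for $\Z[i]$ and $m=6$.

The extensions of a given $\iota$ form a torsor under $\Hom_H(\Lambda_{H_0}/T,J)$. In (i) this group is connected, because $\Lambda_{H_0}/T$ is a free $\mathcal O$-module. So $e=1$ unless $m=6$, which is (a). In (ii) we have $\Lambda^h=0$ by \eqref{tr}, and we get (b).

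In (iii), $X$ is $y^2=x^3+at^2x+t^6+1$. The two summands $A_2$ of $\Lambda^g$ consist of the sections with $x=\xi t$ and $y=\pm(t^3+1)$, respectively $y=\pm(t^3-1)$. The involution $h$ exchanges them, so $\chi|_{\Lambda^g}$ is unique up to sign. After applying $\mathcal O^\times$, any two regular periods therefore agree on $T$ and on $\Lambda^g$. Their difference vanishes on $(\Lambda_{H_0}/T)^g$. Indeed, it takes 3-torsion values there, and twice the class of $x$ is the class of $x+hx\in\Lambda^g$. As in Step 3, the two periods lie in the same component.
\end{proof}

\subsection{Groups that preserve no curve}
If $G$ preserves a curve, we apply Proposition \ref{tri} with $H=G$. Suppose it does not, and put $\Pi=G/K\le\PGL_2$.

If $p=2$, the semi-invariant linear form $a_1$ vanishes. Then $a_3$ is semi-invariant with three distinct zeros, and $\Pi=S_3$. If $p=3$, then $a_2$ is semi-invariant, and so is $a_4\neq0$ when $a_2=0$. So $\Pi$ has an orbit of size at most four. In the other characteristics $\Pi$ is tame and $a_6\ne0$ is semi-invariant, which excludes $A_5$. Thus $\Pi$ is dihedral with tame rotation group of order $n\ge3$, or else $p\ne2$ and $\Pi$ is $C_2^2$, $A_4$ or $S_4$.

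\begin{lemma}
In the dihedral case, Proposition \ref{tri} applies to the preimage $H$ of the rotation group.
\end{lemma}
\begin{proof}
For $p\ne2$, the group $K$ consists of the elements with equal eigenvalues. For $p=2$, the group $H$ is generated by $-1$ and the elements of order three. So $N_\beta$ normalizes $H$.

The image of $H$ in $\GL_2$ is diagonal and stable under $s\leftrightarrow t$. It contains the commutator $\mathrm{diag}(\zeta_n,\zeta_n^{-1})$. Lift this image to a tame subgroup of $H$ and consider its linear family. The set of monomials $s^at^b$ that occur is symmetric, and each has $a\equiv b\pmod n$.

For $p\ne2$ the possible pairs with $a\ne b$ are $\{s^6,t^6\}$ for $n=3,6$, and $\{s^4,t^4\}$ and $\{s^5t,st^5\}$ for $n=4$. The last two cannot both occur, as that would force $\lambda^4=\lambda\lambda'=1$ and so $n\le2$. There is therefore a single pair. Both its coefficients are nonzero by smoothness, and we can rescale to make them equal. For $p=2$, near $Z$ we can normalize $a_3=s^3+t^3$ and remove $s^6,t^6$ from $a_6$ by translating $y$.

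In either case, every surface of $M^H$ near $Z$ has the extra automorphism $s\leftrightarrow t$. Since $[G:H]=2$, any component of $M^H$ containing $Z$ has generic stabilizer $G$. So $H$ controls $Z$.
\end{proof}

In the remaining cases, let $S$ be a Sylow 2-subgroup of the preimage of the normal subgroup $C_2^2\le\Pi$. Then $S$ is $D_8$ or $Q_8$, and it is $Q_8$ if $\Pi\ne C_2^2$. The linear families are
\begin{align}
Q_8:\quad y^2&=x^3+(a(s^4+t^4)+bs^2t^2)x+c\,st(s^4-t^4),\label{fq}\\
D_8:\quad y^2&=x^3+(a(s^4+t^4)+bs^2t^2)x+c(s^6+t^6)+c's^2t^2(s^2+t^2),\label{fd}
\end{align}
with a further term in $(s^2+t^2)x^2$ in \eqref{fd} when $p=3$.

Suppose $|K|=6$ and $p=3$. Then $a_2=0$ and $a_4=-r^2$ for a semi-invariant quadratic form $r$. So $\Pi=C_2^2$, and $r=st$ in eigencoordinates for a noncentral element of $S$. Smoothness requires the monomial $s^5t$ in $a_6$, so $a_6$ is odd in $t$. After removing $s^3t^3$ by a translation of $x$, we see that $t\mapsto it$ lifts to $X$. This contradicts $\Pi=C_2^2$.

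Suppose $|K|=6$ and $p\ne3$. Then either $G=\mu_3\times D_8$, or $X$ is $y^2=x^3+st(s^4-t^4)$. In the second case $G$ contains $g=\zeta_{12}\,\mathrm{diag}(\zeta_8,\zeta_8^{-1})$, whose eigenvalues have order 24. Its invariant curves are therefore cuspidal on every translate. Its characteristic polynomial on $\Lambda$ is then $\Phi_{24}$, so $P_\lambda$ is a point and $e=1$.

Suppose $|K|=2$ and $\Pi\ne C_2^2$. The normal subgroup $Q_8$ has no invariant quadratic form. So $x$ is semi-invariant for all of $G$, and $G$ has a linear family even if $p=3$. If $\Pi=S_4$, then $a_4\ne0$ is a multiple of $s^4+t^4$. An element $\mu\,\mathrm{diag}(\zeta_8,\zeta_8^{-1})$ of $G$ would then satisfy $\mu^4=\mu^6=-1$, which is impossible. Hence $G=\SL_2(\F_3)$.

Four groups remain.

\begin{proposition}
For these actions of $D_8$, $\mu_3\times D_8$, $\SL_2(\F_3)$ and $Q_8$, we have $e=1$.
\end{proposition}
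\begin{proof}
All translates occur in the linear family of $\beta$. Its equivariant markings form a $C$-torsor over it. Let $\Gamma\le C$ be the Galois group. By Lemma \ref{count} it suffices to prove $\Gamma=C$. The group $\Gamma$ contains the Galois group of any subfamily, and quadratic twists show that $-1\in\Gamma$.

Except for $\mu_3\times D_8$, the family contains a subfamily $y^2=x^3+\varepsilon f_4x+\varepsilon^2f_6$, with $f_4$ squarefree and prime to $f_6$. For $\varepsilon=\eta^2$ this is the twist by $\eta$ of $y^2=x^3+f_4x+\eta f_6$. The latter has smooth total space and acquires four nodes at $\eta=0$. By the Picard--Lefschetz formula \cite[XV]{SGA}, inertia at $\varepsilon=0$ gives an element $\gamma\in\Gamma$ such that $-\gamma^2$ is a product of four orthogonal reflections. So $\gamma$ has order four, even modulo $\pm1$.

\emph{The group $D_8$.} Let $h_1$ be $t\mapsto-t$ and $h_2$ be $s\leftrightarrow t$. Let $R$ be the $(-1)$-eigenlattice of $h_1$. It is even of rank four, and $|R/2R^*|=4$ by Lemma \ref{fixed}. So it has discriminant four and is $D_4$. Since $h_2$ exchanges the eigenspaces of $h_1$, the group $C$ embeds in $\Aut(R)=W(F_4)$. Recall that $W(F_4)/\{\pm1\}$ is an extension of $S_3\times S_3$ by an irreducible module $\F_2^4$.

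In \eqref{fd} the fixed curves of $h_1$ and $h_2$ are $y^2=x^3+ax+c$ and $y^2=x^3+(2a+b)x+2(c+c')$. By Lemma \ref{fixed}, their 2-torsion gives a surjection $\Gamma\to S_3\times S_3$. So $\Gamma/\{\pm1\}$ is either $S_3\times S_3$ or all of $W(F_4)/\{\pm1\}$. The element $\gamma$ excludes the first. Thus $\Gamma=C\cong W(F_4)$.

\emph{The group $\mu_3\times D_8$.} Now $p\ne2,3$ and $a=b=0$. The group $C$ lies in the centralizer in $W(F_4)$ of a fixed-point-free element of order three. This centralizer is $C_3\times\SL_2(\F_3)$, which has order 72 and no subgroup of index two. The two fixed curves show that $9$ divides $|\Gamma|$. For $c=1$, there is a line with $x=\mu s^2-t^2$ when
\[
(c'-3\mu^2)^2=4(3\mu+c')(\mu^3+1).
\]
As a quadratic in $c'$ this has discriminant $16(\mu+1)^4(\mu^2-\mu+1)$, which is not a square. So it is an irreducible quartic in $\mu$ over $k(c')$, and $4$ divides $|\Gamma|$. Hence $\Gamma=C$.

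\emph{The group $\SL_2(\F_3)$.} The family is $y^2=x^3+af_4x+cf_6$ for fixed forms $f_4,f_6$. We first check that $3$ divides $|\Gamma|$, and that an element $g\in G$ of order three has trace $-1$. The algebra $\Q[G]$ acts on $\Lambda\otimes\Q$ through $\mathbb H\times M_2(\Q(\omega))$, where $\mathbb H$ is the rational Hamilton quaternion algebra. The two simple modules $U_1,U_2$ have dimension four, and $g$ has traces $-2$ and $1$ on them. So the trace of $g$ is $-4$, $-1$ or $2$.

For $p\ne3$, the sextic twists with $a=0$ give an element of order three in $\Gamma$. The binary tetrahedral group in $\SL_2$ has no invariant quartic. So $g$ has eigenvalues $(1,\omega^{\pm1})$, and its trace is $-1$.

For $p=3$ we have $f_4=u$ and $f_6=u^2+1$, where $u=t^3-t$. There is a $g$-invariant line with $x=\xi$ constant when $a^2\xi^2=4c(\xi^3+c)$. This cubic is irreducible and separable, so $3$ divides $|\Gamma|$. The invariant line excludes trace $-4$, and Lemma \ref{perm}(3) excludes trace $2$.

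Therefore $\Lambda\otimes\Q=U_1\oplus U_2$. Put $R_i=\Lambda\cap U_i$. Then $R_1$ is free of rank one over the Hurwitz order. So $C\le\mathcal T\times\mu_6$, where $\mathcal T\cong\SL_2(\F_3)$ is the group of Hurwitz units. Next we note that

$(\dagger)$ no element of order three in $W$ that commutes with $Q_8$ has a fixed lattice of rank four.

\noindent That lattice would be $2A_2$. Each of $i$, $j$, $ij\in Q_8$ would have to exchange its two summands, which is absurd.

It follows that $|C|\le48$, and that the image of $\Gamma$ in $\mathcal T$ has an element of order three. This image also contains that of $\gamma$, which has order four, so it is all of $\mathcal T$. Moreover $-\gamma^2=(1,-1)$ lies in $\Gamma$. Hence $\Gamma=C$ has order 48. Its commutator subgroup is $Q_8\times1$.

\emph{The group $Q_8$.} The family \eqref{fq} contains the previous one. We keep the notation, with $\Gamma$ and $C$ now referring to $Q_8$. Since $(1,-1)\in W$, the discriminant groups of $R_1$ and $R_2$ are isomorphic and 2-elementary. As $R_1$ is a rescaling of $D_4$, both lattices are $D_4$.

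The only quaternion subgroups of $\Aut(D_4)$ with center $\pm1$ are the left and right multiplications by $Q_8$ on the Hurwitz order. So the Hurwitz order in the algebra $\mathbb H$ spanned by $Q_8$ preserves $R_1$ and $R_2$. It does not preserve $\Lambda$. Indeed, if $w$ is the Hurwitz unit that agrees with $g$ on $U_1$, then $gw^{-1}$ would violate $(\dagger)$.

The quotient $\Lambda/(R_1\oplus R_2)$ has order four, and a Hurwitz module contained in it is an $\F_4$-vector space. So $R_1\oplus R_2$ is the largest Hurwitz module in $\Lambda$. Hence $C$ permutes $R_1$ and $R_2$. The subgroup preserving each lies in $\mathcal T\times\mathcal T$, and has order at most 192 by $(\dagger)$. Thus $|C|\le384$.

After rescaling, \eqref{fq} contains the family $y^2=x^3+bs^2t^2x+st(s^4+t^4)$. This has the involution $s\leftrightarrow t$, with fixed curve $y^2=x^3+bx-2$. By Lemma \ref{fixed}, $S_3$ is a subquotient of $\Gamma$. It is not a subquotient of $\mathcal T\times\mathcal T$, whose Sylow 2-subgroup is normal. So some element of $\Gamma$ exchanges $R_1$ and $R_2$. Then $\Gamma$ also contains $Q_8\times Q_8$ and an element of order three. Hence $|\Gamma|\ge384$ and $\Gamma=C$.
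\end{proof}

\subsection{The exceptional strata}\label{exc}
It remains to show that the bounds in Proposition \ref{tri} are attained.

\emph{Case (a) is E3.} The surface is $y^2=x^3+t^6+1$. For $p\ne2,3,5$ it has the same 72 automorphisms as over $\mathbb C$. For $p=5$ it has an automorphism of order five and falls under Lemma \ref{wild}(2). Over $\Q(\omega)$ all automorphisms are rational, as is the line $(-t^2,1)$. The line $(-\sqrt[3]2\,t,\,t^3-1)$ has degree three. So $C$ has an element of order three that fixes a line. It is not in $G$, whose center consists of scalars. Hence $e=3$.

\emph{Case (b) is E4.} The linear family has one member up to equivariant isomorphism, namely E4, and its automorphism group is $H$. Since $\Lambda_{H_0}=T$, both choices of $\iota$ in Step 5 are regular. They give two points of $M^G$ with the same $\lambda$ and the same $\lambda'(h)$. The generator $j$ of $\mu_4$ has trace $-2$, which forces $\lambda'(j)=1$ at both points by \eqref{tr}. So both have character $\beta$. They therefore differ by an element of $C$, and $e=2$.

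\emph{Case (c) is E5.} The general member can be written
\[
y^2+(s^3+t^3)y=x^3+as^2t^2x+bs^3t^3,
\]
and $G$ is generated by $H$ and $\tau\colon s\leftrightarrow t$. The two summands $A_2$ of $\Lambda^g$ consist of the lines with $x=\xi st$ and $y\in\{0,-s^3-t^3\}$, respectively $y\in\{-s^3,-t^3\}$. So $\tau$ acts on them as $1$ and $-1$.

For $n\in N$, put $\epsilon(n)=1$ or $-1$ according as $n$ fixes or exchanges the two pairs $\pm\chi$ of regular maps $\Lambda^g\to\Z/3$. By Step 3, an element centralizing $g$ preserves $Z$ exactly when $\epsilon(n)=1$. The reflection in a root of $\Lambda^g$ lies in $C$ and has $\epsilon=-1$, so $e=2$. Since $\tau\in G$ inverts $g$ and $\epsilon(\tau)=-1$, we obtain
\[
\Ms(Z)=\{n\in N:\ ngn^{-1}=g^{\epsilon(n)}\}.
\]

\emph{Case (d) is E6.} Here $G=Q_8$ acts on the pencil through a group of four translations. We have $a_1\ne0$, since otherwise $a_3$ could vanish only at the smooth invariant curve. Translating $x$ and $y$, we reach the form
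\begin{equation}\label{q8}
y^2+xy+t^3y=x^3+atx^2+bt^4x+a_6(t).
\end{equation}
Its discriminant $\Delta=t^{12}+t^9+b^2t^8+(a+b)t^7+a_6(t)$ determines the equation. Hence $t\mapsto t+c$ lifts to $X$ exactly when it fixes $\Delta$. The coefficient of $t^8$ then gives $c\in\F_4$.

So the surfaces in question are those where $\Delta$ is a monic cubic in $t^4+t$. They form an irreducible family defined over $\F_2$. The general member is smooth, as $\Delta$ is separable, and has group exactly $Q_8$. The Frobenius image of $Z$ is therefore $nZ$ for some $n\in N=N_\beta$. Two generators of $Q_8$ act by translations whose ratio lies in $\F_4\setminus\F_2$, and Frobenius changes this ratio. So $e=2$. By Steps 2 and 3, $\Ms(Z)$ is the preimage of $A_4$ under $N\to\Aut(Q_8)=S_4$. In particular it contains $C$.

This completes the proof of Theorem \ref{A}. \qed

\section{Explicit groups and solvability}\label{s7}

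\begin{proof}[Proof of Theorem \ref{B}]
Let $d=2$ or $3$, and work modulo the Geiser involution if $d=2$. If $G$ is tame, its fixed scheme is smooth over $\Z_p$. So $Z$ lifts to characteristic zero with the same $G$ and $\beta$, and Theorem \ref{A} gives the same groups.

Consider next a wild stratum that is not in the table. The parametrization used for it above exists in characteristic zero, with the same dimension. So $G$ contains the corresponding complex group, and equals it by order. In these cases either $N_\beta=N$ already over $\mathbb C$, or $p=2$ and $N_\beta$ is, in both characteristics, the centralizer in $N$ of a central subgroup of order 3 or 9. Again the groups agree.

We turn to the table. If $Z$ is a point, then $\Ms(Z)=G$, and the three such groups have trivial center.

Let $d=3$ and $p=2$. The group $C_2^4$ is the normal 2-subgroup of the stabilizer $W(D_5)$ of a line \cite[\S1.2]{DD}. This stabilizer is maximal in $W$, so it is $N=N_\beta$. For $g$ of class 4A we have $(1-g)R=2R^*$. So $M^g$ is open in $\mathbb P\Hom(R/2R^*,k)$. The maximal subgroup $W(F_4)$ acts on this line through $\GL_2(\F_2)$. The kernel has order 192, so it is $G$. It acts absolutely irreducibly on $R\otimes\Q$, so $C=\langle\sigma\rangle$.

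Let $p=3$ and let $g$ have class $3A_2$. The normalizer of $\langle g\rangle$ is $H_3(3)\rtimes\GL_2(\F_3)$, both in $W(E_6)$ and in $W(E_7)/\{\pm1\}$. It acts on $\langle g\rangle$ by the determinant. The groups $C_3$ and $H_3(3)\rtimes C_2$ are its normal subgroups $\langle g\rangle$ and $H_3(3)\rtimes\{\pm1\}$. For $d=2$, one sees this by contracting an invariant line to reach a cubic surface. Their 3-regular classes are fixed by $N$, so $N_\beta=N$. This gives three rows.

Finally let $d=p=2$. In $W/\{\pm1\}=\mathrm{Sp}_6(\F_2)$, an Eckardt involution has the form $x\mapsto x+(x,u)v+(x,v)u$ for an isotropic plane $\langle u,v\rangle$. A product of two such involutions has the same form only if their planes span a Lagrangian. So $\bar G=\bigwedge^2L$ for a Lagrangian $L$. Its normalizer is the stabilizer $C_2^6\rtimes\GL_3(\F_2)$ of $L$, and its centralizer is $C_2^6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{solv}]
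The marked and geometric groups in the complex tables of \cite{BLR} are solvable. In the table of Theorem \ref{B}, the only unsolvable entries in these two columns are $S_5$ and $C_2^3\rtimes\GL_3(\F_2)$.
\end{proof}

The corollary does not extend to degree one. For $p\ne2,3$, Theorem \ref{A} shows that the surfaces $y^2=x^3+a_6$ have marked monodromy $C_3\times\mathrm{Sp}_4(\F_3)$, the centralizer of an element of class $4A_2$; compare \cite{El}.

\begin{thebibliography}{DM2}\footnotesize
\bibitem[BP]{BP} F. Bogomolov, Yu. Prokhorov, \emph{On stable conjugacy of finite subgroups of the plane Cremona group, I}, Cent. Eur. J. Math. 11 (2013).
\bibitem[BLR]{BLR} T. Brazelton, A. Landi, S. Raman, \emph{Symmetry and solvability: Galois groups of equivariant enumerative problems}, arXiv:2609.30442.
\bibitem[BR]{BR} T. Brazelton, S. Raman, \emph{Monodromy in the space of symmetric cubic surfaces}, preprint.
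\bibitem[Ca]{Ca} R. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972).
\bibitem[CD]{CD} F. Cossec, I. Dolgachev, \emph{Enriques surfaces I}, Birkh\"auser, 1989.
\bibitem[Do]{Do} I. Dolgachev, \emph{Classical algebraic geometry}, Cambridge Univ. Press, 2012.
\bibitem[DD]{DD} I. Dolgachev, A. Duncan, \emph{Automorphisms of cubic surfaces in positive characteristic}, Izv. Math. 83 (2019); arXiv:1712.01167.
\bibitem[DM1]{DM1} I. Dolgachev, G. Martin, \emph{Automorphisms of del Pezzo surfaces in odd characteristic}, arXiv:2303.16170.
\bibitem[DM2]{DM2} I. Dolgachev, G. Martin, \emph{Automorphisms of del Pezzo surfaces in characteristic 2}, arXiv:2209.09082; for degree two see also arXiv:2206.08913, Theorem 6.4.
\bibitem[El]{El} N. Elkies, \emph{The identification of three moduli spaces}, arXiv:math/9905195.
\bibitem[Fa]{Fa} X. Fang, \emph{Galois group of exceptional curves on the generic del Pezzo surface}, arXiv:2604.01497.
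\bibitem[Ha]{Ha} J. Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979).
\bibitem[KM]{KM} N. Katz, B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton Univ. Press, 1985.
\bibitem[La]{La} A. Landi, \emph{Stacks, monodromy and symmetric cubic surfaces}, preprint, 2025.
\bibitem[Lo1]{Lo1} E. Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. 114 (1981).
\bibitem[Lo2]{Lo2} E. Looijenga, \emph{Cohomology of $\mathcal M_3$ and $\mathcal M_3^1$}, Contemp. Math. 150 (1993).
\bibitem[Mc]{Mc} C. McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. IH\'ES 105 (2007).
\bibitem[PT]{PT} E. Pichon-Pharabod, S. Telen, \emph{Galois groups of symmetric cubic surfaces}, preprint, 2025.
\bibitem[SGA7]{SGA} P. Deligne, N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, 1973.
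\bibitem[Sh]{Sh} T. Shioda, \emph{The splitting field of Mordell--Weil lattices}, Contemp. Math. 241 (1999).
\bibitem[Sp]{Sp} T. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974).
\end{thebibliography}

\end{document}
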